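\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\jac}{{\mathcal J}}
\newcommand{\hess}{{\mathcal H}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\chess}{{\mathcal H}_{\C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tp}{^{\rm t}}
\newcommand{\I}{{\mathrm i}}
\newcommand{\eps}{\varepsilon}

\title{Polynomials with constant complex Hessian determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $u$ be a plurisubharmonic polynomial on $\C^n$ whose complex Hessian has determinant one, so that $\I\partial\bar\partial u$ is a Ricci-flat K\"ahler metric. We prove, for all dimensions and degrees, that $u=|F|^2+\re h$ for a polynomial automorphism $F$ and a polynomial $h$, provided the metric is complete, or $u$ is an exhaustion, or one of the Keller maps attached to $u$ is injective. In particular, complete Calabi--Yau metrics on $\C^n$ with a polynomial potential are flat. The same conclusion without a proviso is equivalent to the Jacobian conjecture in dimension $n$. We also show that no smooth variety other than $\C^n$ has a complete Ricci-flat metric with such a potential.

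The proof attaches a nef divisor at infinity to $u$. A Hermitian form of Hesse's theorem on vanishing Hessians shows that this divisor is big, and a vanishing theorem shows that its volume is one.

In the last section, we solve a problem of de Bondt: over any field of characteristic zero and in any dimension, a polynomial with constant Hessian determinant and anisotropic quadratic part has degree two.
\end{abstract}

\noindent
\emph{Key words:} Hessian determinant, complex Monge--Amp\`ere equation, Jacobian conjecture, Ricci-flat K\"ahler metric, anisotropic quadratic form.

\medskip
\noindent
\emph{2020 Mathematics Subject Classification:} 14R15; 32W20; 32Q25; 11E04.

\section{Introduction}

In what follows, varieties are complex, irreducible and quasi-projective. A \emph{real polynomial} on $\C^n$ is a real-valued element $u$ of $\C[z,\bar z]$, where $z=(z_1,\ldots,z_n)$. Its \emph{complex Hessian} is $\chess u=(\partial^2u/\partial z_j\partial\bar z_k)$, and $u$ is \emph{plurisubharmonic} (psh) if this matrix is positive semidefinite everywhere. We study the psh polynomials with
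\begin{equation}\label{MA}
\det\chess u=1 .
\end{equation}
For such a polynomial, $\omega=\I\partial\bar\partial u$ is a Ricci-flat K\"ahler metric on $\C^n$.

Convex solutions of the corresponding equation for the ordinary Hessian are quadratic. Equation \eqref{MA} has many more solutions. If $F$ is a Keller map, i.e.\ a polynomial map with nonzero constant Jacobian determinant, normalized by $|\det\jac F|=1$, and $h\in\C[z]$, then
\begin{equation}\label{standard}
u=|F_1|^2+\cdots+|F_n|^2+\re h
\end{equation}
is a solution. So the most one can ask is that a solution becomes $|z|^2+\re h$ after a polynomial change of coordinates. Our main result, theorem \ref{main}, says that this happens exactly when $\omega$ is complete, and gives three further equivalent conditions. It is a special case of theorem \ref{variety}, which is about arbitrary smooth varieties. We do not decide whether incomplete solutions are flat as well, see problem \ref{open}.

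The plan of the proof comes from de Bondt's paper \cite{dB} on the ordinary Hessian in dimension three. There, a classification of vanishing Hessians is used to find weights for which the leading part of the polynomial has nonzero Hessian determinant. That step fails in dimension four. We show that positivity restores it in every dimension, if weights are replaced by divisorial valuations. Theorem \ref{hesse} takes the place of the classification, and theorems \ref{divisor} and \ref{big} take the place of the weights. Section \ref{first} derives the main result from these three theorems, and section \ref{second} proves them. Section \ref{last} carries out the same plan for the ordinary Hessian over an arbitrary field, which answers the question left open in \cite{dB}.

We continue with a review of earlier work, and end the introduction with some notation.

The theorem on convex solutions is due to J\"orgens, Calabi and Pogorelov \cite{Jo,Ca58,Po}. Without convexity, the gradient of a polynomial with nonzero constant Hessian determinant is invertible in dimension two \cite{Di} and three \cite{dB}. After Alp\"oge's counterexample of July 2026 to the Jacobian conjecture in dimension three (see \cite{Ga,MY}), Meng and Yang \cite{MY} showed that this fails from dimension five on. De Bondt deduced from his result that for $n\le3$, the theorem of J\"orgens, Calabi and Pogorelov holds for polynomials over every field of characteristic zero, with `anisotropic' instead of `definite'. He asked whether this is true for $n>3$.

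For the complex equation \eqref{MA}, Calabi asked whether the metric of an entire solution must be flat, see \cite{PZ}. For smooth solutions the answer is negative, even if the metric is complete. LeBrun \cite{LB} observed that the Taub--NUT metric is a counterexample on $\C^2$, and examples of Euclidean volume growth for $n\ge3$ were constructed in \cite{Li,CR,Sz}. The Liouville theorems of Wang \cite{Wa}, Li and Sheng \cite{LS}, and Chu and Liu \cite{CL} assume that $u$ grows quadratically in the given coordinates, so they say nothing about polynomials of higher degree. Pan and Zhang \cite{PZ} study solutions on $\C^2$ of a special quadratic shape. Umehara \cite{Um} proved that K\"ahler--Einstein submanifolds of Euclidean $\C^N$ are totally geodesic, which settles the potentials that are \emph{sums} of squared moduli. A real polynomial is in general a difference of two such sums, and then the Gauss equation gives no sign. The remark that \eqref{standard} ties the polynomial case to the Jacobian conjecture is an old one.

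A \emph{Hermitian function} on a variety $X$ is a function
\begin{equation}\label{herm}
u=u'+\re h,\qquad u'=\sum_{j,k=1}^N c_{jk}\,s_j\bar s_k ,
\end{equation}
where $h,s_1,\ldots,s_N\in\C(X)$ and $(c_{jk})$ is a Hermitian matrix. Real polynomials are examples. We always arrange that $1,s_1,\ldots,s_N$ are linearly independent and that $(c_{jk})$ is invertible. Following Calabi \cite{Ca53}, we \emph{polarize}: we treat $z$ and $\bar z$ as independent and write $u(z,\bar w)$. Real-analytic identities survive polarization. It follows that
\[
V(u)=\C+\C s_1+\cdots+\C s_N
\]
depends only on $\partial\bar\partial u$. Any basis $1,s_1,\ldots,s_N$ of $V(u)$ may be used in \eqref{herm}; a change of basis changes $u'$ by the real part of an element of $V(u)$. We call $u$ psh if it is psh on a dense Zariski open set, and its \emph{rank} is the generic rank of $\chess u$.

For a point $w$ with given local coordinates, put
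\[
F^w=\Big(\frac{\partial u}{\partial\bar w_1}(z,\bar w),\ldots,\frac{\partial u}{\partial\bar w_n}(z,\bar w)\Big)\in V(u)^n .
\]
Suppose that $X$ is smooth, the $s_j$ are regular, and $\omega$ is a Ricci-flat K\"ahler metric. Locally $\det\chess u=|g|^2$ with $g$ holomorphic, and polarization gives $\det\jac F^w=g(z)\overline{g(w)}$. Hence there is a regular, nowhere vanishing $n$-form $\Omega$ on $X$ such that $\det\chess u=|\Omega/dz|^2$ in all local coordinates, and
\begin{equation}\label{keller}
dF^w_1\wedge\cdots\wedge dF^w_n\in\C^*\cdot\Omega\qquad\text{for all }w\in X .
\end{equation}
In particular, every $F^w$ is a Keller map if $u$ is a polynomial solution of \eqref{MA}.

\section{Results and proof of main result}\label{first}

We state the main result and its consequences, then the three theorems on which it rests. The section ends with the deduction.

\begin{theorem}[Main result]\label{main}
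Let $u$ be a psh polynomial on $\C^n$ with $\det\chess u=1$. The following are equivalent.
\begin{enumerate}
\item[i)] $u=|F_1|^2+\cdots+|F_n|^2+\re h$ for a polynomial automorphism $F$ of $\C^n$ and some $h\in\C[z]$.
\item[ii)] The metric $\I\partial\bar\partial u$ is complete.
\item[iii)] For some $h\in\C[z]$, we have $u-\re h\to+\infty$ as $|z|\to\infty$.
\item[iv)] The Keller map $F^w$ is injective for at least one $w\in\C^n$.
\item[v)] The map $(s_1,\ldots,s_N):\C^n\to\C^N$ of \eqref{herm} is proper.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $u=|z|^2+p$ be a real polynomial, where all terms of $p$ have degree at least two in $z$ and at least two in $\bar z$. If $\det\chess u=1$, then $p=0$.
\end{corollary}

\begin{proof}
The matrix $\chess u$ is positive definite at the origin, hence everywhere. Since $F^0=z$, we have iv). By i), $\dim V(u)=n+1$, so $V(u)$ consists of the polynomials of degree at most one.
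\end{proof}

\begin{corollary}\label{JC}
The Jacobian conjecture in dimension $n$ is equivalent to the assertion that every psh polynomial solution of \eqref{MA} on $\C^n$ is as in i) of theorem \ref{main}.
\end{corollary}

\begin{proof}
The conjecture implies iv). Conversely, if $G$ is a Keller map with $\det\jac G=1$ and $u=|G|^2$ is as in i), then $1,G$ and $1,F$ are both bases of $V(u)$. So $G$ is invertible.
\end{proof}

\noindent
For $n=2$, this is a reformulation of the plane Jacobian conjecture. For $n\ge3$, Alp\"oge's map shows that the conditions of theorem \ref{main} are not automatic.

\begin{theorem}\label{variety}
Let $X$ be a smooth variety of dimension $n\ge1$, and let $u$ be as in \eqref{herm}, with $h$ and all $s_j$ regular on $X$. Assume that $\omega=\I\partial\bar\partial u$ is a Ricci-flat K\"ahler metric, and that one of the following holds.
\begin{enumerate}
\item[a)] $\omega$ is complete.
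\item[b)] $u\to+\infty$ at infinity in $X$.
\item[c)] $\Phi=(s_1,\ldots,s_N):X\to\C^N$ is proper.
\end{enumerate}
Then there is an isomorphism $F:X\to\C^n$ such that $u-|F|^2$ is the real part of a regular function.
\end{theorem}

\noindent
Case c) is a global version of Umehara's theorem in indefinite signature. It says that a smooth closed subvariety of $\C^N$ of dimension $0<n<N$, which lies in no affine hyperplane, cannot inherit a Ricci-flat K\"ahler metric from a nondegenerate Hermitian form.

Hesse claimed that a form with vanishing Hessian determinant depends on fewer variables, which is false in general \cite{GN}. Our first tool says that the Hermitian analog is true for psh functions.

\begin{theorem}\label{hesse}
If $u$ is a psh Hermitian function of rank $r$, then $V(u)$ generates a field of transcendence degree $r$ over $\C$.
\end{theorem}

Next, we define leading parts. Fix a smooth projective compactification $\bar X$ of a smooth variety $X$. A \emph{model} is a smooth projective variety with a birational morphism onto $\bar X$. We identify a prime divisor $D$ on a model with its strict transforms. Let $t$ be a rational function with $\ord_Dt=1$. The \emph{leading part} of $f\in\C(X)^*$ is
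\[
\tilde f=\sigma t^\alpha,\qquad \alpha=\ord_Df,\quad\sigma=(f/t^\alpha)|_D ,
\]
regarded as a function on $D\times\C^*$.

Let $u$ be a psh Hermitian function with $N\ge1$. Choose a basis of $V(u)$ which is \emph{adapted} to $D$, meaning that $1$ and the $\tilde s_j=\sigma_jt^{\alpha_j}$ are linearly independent. Put
\begin{gather*}
m=m(D)=\min\{\alpha_j+\alpha_k\mid c_{jk}\ne0\},\qquad \ell(D)=\max\{0,-m/2\},\\
u_D=\sum_{\alpha_j+\alpha_k=m}c_{jk}\,\tilde s_j\overline{\tilde s_k}.
\end{gather*}
Each $f\in V(u)$ is a combination of $1$ and the $s_j$ with $\alpha_j\ge\ord_Df$. So for any basis, adapted or not,
\begin{equation}\label{lower}
m(D)\ge\min\{\ord_Ds_j+\ord_Ds_k\mid c_{jk}\ne0\}.
\end{equation}
In particular, $m(D)$ does not depend on the adapted basis. After a linear change among the $s_j$ with equal $\alpha_j$, the coefficient matrix of $u_D$ is an invertible matrix bordered by zeros. We assume this, and call $j$ \emph{essential} if row $j$ of that matrix is nonzero. Then $V(u_D)$ is spanned by $1$ and the essential $\tilde s_j$.

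In coordinates $(x,t)$ at a general point of $D$, we have
\begin{equation}\label{limit}
u_D(x,t)=\lim_{\eps\downarrow0}\eps^{-m}u'(x,\eps t),
\end{equation}
with convergence of all derivatives. So $u_D$ is psh. In the Ricci-flat case, put $\kappa(D)=-\ord_D\Omega-1$. The complex Hessian determinant of $\eps^{-m}u'(x,\eps t)$ has the exact order $\eps^{-mn-2\kappa(D)}$. Therefore
\begin{equation}\label{kappa}
\kappa(D)\le-nm(D)/2,\quad\text{with equality if and only if $u_D$ has rank $n$.}
\end{equation}

\begin{theorem}\label{divisor}
Let $u$ be a psh Hermitian function with $N\ge1$ on a smooth variety of dimension $n\ge2$. There is a model $Y$ with an effective nef divisor $L$, such that the following holds for each prime divisor $D$ on each model above $Y$.
\begin{enumerate}
\item[i)] $\ell(D)$ is the multiplicity of $D$ in the pull-back of $L$.
\item[ii)] If $\ell(D)>0$, then $\alpha_i=-\ell(D)$ for some essential $i$, and $L^{n-1}\cdot D>0$ if and only if $u_D$ has rank $n$.
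\end{enumerate}
\end{theorem}

\begin{theorem}\label{big}
Assume in addition that the $s_j$ are regular and that $\omega$ is a Ricci-flat K\"ahler metric.
\begin{enumerate}
\item[i)] $L^n>0$.
\item[ii)] If $\ell(D)=0$ and $L^{n-1}\cdot D>0$, then no $s_j$ has a pole along $D$, and $\Phi|_D$ is generically finite.
\end{enumerate}
\end{theorem}

\noindent
Step iii) below is the Hilbert polynomial argument of Kobayashi and Ochiai \cite{KO}, in the nef and big form used by Fujita \cite{Fu}.

\begin{proof}[Proof of theorem \ref{variety}]
\leavevmode
\begin{enumerate}

\item[i)] \emph{We may assume c).} If $\Phi$ is not proper, there is a holomorphic arc $\gamma$ in $\bar X$, with $\gamma(0)\notin X$ and $\gamma(t)\in X$ for $t\ne0$, such that $\Phi\circ\gamma$ is holomorphic at $0$. The radii of this arc have finite length, which contradicts a). Moreover, $u\circ\gamma$ is a bounded function plus the real part of a meromorphic one. It does not tend to $+\infty$, which contradicts b).

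It now suffices to prove that $N=n$. Indeed, $\Phi$ is then proper and \'etale, hence a covering of $\C^n$, hence an isomorphism, and $(c_{jk})$ is positive definite. If $n=1$, then $\sum c_{jk}s_j'(z)\overline{s_k'(w)}=g(z)\overline{g(w)}$ gives $N=1$. So let $n\ge2$, and take $Y$ and $L$ as in theorem \ref{divisor}.

\item[ii)] \emph{The prime divisors $D$ on $Y$ with $L^{n-1}\cdot D>0$.} Those with $\ell(D)>0$ form a finite set $S$. By theorem \ref{divisor} and \eqref{kappa}, $\ord_D\Omega=-n\ell(D)-1$ for $D\in S$. If $\ell(D)=0$, then $\Phi$ is regular along $D$ by theorem \ref{big}. As $\Phi$ is proper, the image of $D$ in $\bar X$ meets $X$. As $\Phi|_D$ is generically finite, this image is a divisor. Hence $\ord_D\Omega=0$, and regular functions on $X$ have no pole along $D$.

Since $L$ is nef and big, Kodaira's lemma \cite[Cor.\ 2.2.7]{La} gives a closed subset $Z\ne Y$ such that $L^{n-1}\cdot D>0$ for every prime divisor $D\not\subset Z$.

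\item[iii)] \emph{We show that $L^n=1$.} Computing $K_Y$ from $\Omega$, we get
\[
K_Y\cdot L^{n-1}=-\sum_{D\in S}(n\ell(D)+1)\,L^{n-1}\cdot D<-nL^n .
\]
So $h^0(K_Y+jL)=0$ for $1\le j\le n$. By the Kawamata--Viehweg theorem \cite[Th.\ 4.3.1]{La}, $K_Y+jL$ has no higher cohomology for $j\ge1$. Thus the polynomial $\chi(K_Y+jL)$ vanishes at $j=1,\ldots,n$, and
\[
\chi(K_Y+jL)=\frac{L^n}{n!}\,(j-1)(j-2)\cdots(j-n).
\]
By Riemann--Roch, the coefficient of $j^{n-1}$ is $K_Y\cdot L^{n-1}/(2\,(n-1)!)$. Hence $(K_Y+(n+1)L)\cdot L^{n-1}=0$. So all members of $|K_Y+(n+1)L|$ lie in $Z$, and $L^n=h^0(K_Y+(n+1)L)\le1$.

From $1=L^n=\sum_{D\in S}\ell(D)\,L^{n-1}\cdot D$, we see that $S=\{D_0\}$ and $\ell(D_0)=1$.

\item[iv)] \emph{We show that $N=n$.} Let $P$ be a nonconstant regular function on $X$, and let $c$ be its value at a general point. Then $P-c$ vanishes on a prime divisor which is not contained in $Z$. Since $\dv(P-c)\cdot L^{n-1}=0$, it follows from ii) that $P$ has a pole along $D_0$.

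In a basis adapted to $D_0$, we therefore have $\alpha_j\le-1$ for all $j$. Since $m(D_0)=-2$ and $(c_{jk})$ has no zero row, $\alpha_j=-1$ for all $j$. So each form $ds_{j_1}\wedge\cdots\wedge ds_{j_n}$ has a pole of order at most $n+1$ along $D_0$. Its quotient by $\Omega$ is regular on $X$ and has no pole along $D_0$, so it is constant. One of these constants is nonzero, say that of $s_1,\ldots,s_n$. By Cramer's rule, every $ds_j$ is a constant linear combination of $ds_1,\ldots,ds_n$. Hence $N=n$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Clearly, i) implies the other conditions. An injective Keller map is an automorphism \cite{vdE}, and the components of $F^w$ lie in $V(u)$. So iv) implies v). Each of ii), iii) and v) implies i) by theorem \ref{variety}.
\end{proof}

\section{Proofs of theorems \ref{hesse}, \ref{divisor} and \ref{big}}\label{second}

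We begin with theorem \ref{hesse}. The foliation in its proof is that of Bedford and Kalka \cite{BK}, and the matrix $B$ integrates the twist of Bedford and Burns \cite{BB}.

\begin{proof}[Proof of theorem \ref{hesse}]
The transcendence degree is the generic rank of $d\Phi$, which is at least $r$. Let $U$ be the open set where all data are regular and $\omega$ has rank $r$. The kernel of $\omega$ is a distribution $\mathcal K$ of complex subspaces on $U$, which is integrable because $\omega$ is closed. It suffices to show that $\mathcal K$ is holomorphic. Indeed, a holomorphic section $\xi$ of $\mathcal K$ satisfies $\sum c_{jk}\,\xi(s_j)\,\overline{ds_k}=0$, and polarization gives $\xi(s_j)=0$ for all $j$.

The functions $\partial u/\partial z_j$ are holomorphic on each leaf. Polarizing along the leaf and conjugating, we see that $F^w$ is constant on the leaf through $w$.

Fix $w\in U$, and take algebraic local coordinates, centered at $w$, in which $\chess u(w)$ is the block diagonal matrix $I_r\oplus0$. Replace the first $r$ coordinates by $x_k=F^w_k-F^w_k(w)$, which have the same differentials at $w$. Call the other coordinates $y$. The leaf through $w$ is $x=0$. The leaf through a nearby point $(a,0)$ is a holomorphic graph over the $y$-space, on which $F^{(a,0)}$ is constant. Differentiating this condition at $a=0$, we find that the graph is
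\begin{equation}\label{leaf}
x=a-B\bar a+O(|a|^2),\qquad
B_{kl}=u_{\bar x_k\bar x_l}(z,\bar w)-u_{\bar x_k\bar x_l}(w,\bar w),
\end{equation}
where $z=(0,y)$. Here $B$ is a symmetric matrix with entries in $V(u)$, and $B(w)=0$.

Let $M_z$ be the Hermitian form with matrix $(u_{x_k\bar x_l})$ at $z$. Transport along the leaves preserves the closed form $\omega$. Hence
\begin{equation}\label{sympl}
\im M_z(a-B\bar a,\,b-B\bar b)=\im M_w(a,b)\qquad(a,b\in\C^r)
\end{equation}
for $z$ near $w$ with $x(z)=0$. Let $Z$ be the Zariski open part of the irreducible component of $\{x=0\}$ through $w$, on which all data are regular and $(x,y)$ are local coordinates. Then $Z$ is connected, so the real-analytic identity \eqref{sympl} holds on all of $Z$. Consequently, $a\mapsto a-B\bar a$ is injective at each point of $Z$.

As $B$ is symmetric, this means that $1$ is never a singular value of $B$ (Takagi factorization). Since $B(w)=0$, we get $\|B\|<1$ on $Z$. A bounded regular function on a variety is constant, so $B=0$ on $Z$. Now \eqref{leaf} shows that $\mathcal K$ is given by $dx=O(|x|^2)\,dy$ near $w$. Thus $\bar\partial\mathcal K=0$ at the arbitrary point $w\in U$.
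\end{proof}

For theorem \ref{divisor}, we work near one valuation at a time. The use of all models at once to study psh functions is in the spirit of \cite{BFJ}. We need two standard facts.
\begin{itemize}
\item[(A)] If $\psi$ is smooth and psh, and $\psi(\zeta\cdot p)=|\zeta|^d\psi(p)$ for a holomorphic action of $\C^*$ and some $d\ne0$, then $\psi\ge0$ and $\log\psi$ is psh. The first claim follows by restriction to the orbits. The second follows because $e^{d\re g}\psi=\psi(e^{g}\cdot p)$ is psh for all holomorphic $g$.
\item[(B)] A psh function on $(\C^*)^n$ which depends only on the arguments of the coordinates is constant, because it is convex and periodic in them.
\end{itemize}
Let $u_D^0$ be the average of $u_D$ over $\arg t$. It consists of the terms of $u_D$ with $\alpha_j=\alpha_k$.

\begin{lemma}\label{local}
Let $v$ be a valuation of $\C(X)$ over $\C$ with residue field $\C$. There exist a model $Y$, a Euclidean neighborhood $U$ of the center of $v$ on $Y$, a rational function $s$ with $1/s$ regular on $U$, and a constant $C>0$, with the following property. If $D$ is a prime divisor on a model above $Y$ whose image meets $U$, then $\ell(D)=-\ord_Ds$. If moreover $\ell(D)>0$, then
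\[
C^{-1}|\tilde s|^2\le u_D^0\le C|\tilde s|^2
\]
at the general points of $D$ above $U$.
\end{lemma}

\begin{proof}
Since the residue field is $\C$, there is a basis $s_0=1,s_1,\ldots,s_N$ of $V(u)$ on which $v$ takes distinct values. Choose $Y$ such that the divisors of the $s_j$ together have simple normal crossings, and all quotients $s_js_k/(s_{j'}s_{k'})$ are morphisms to $\PP^1$. In suitable coordinates $y$ at the center $p$ of $v$, we have $s_j=y^{\beta_j}e_j$, with $\beta_j\in\Z^n$ and $e_j$ a unit. The vectors $\beta_0=0,\beta_1,\ldots,\beta_N$ are distinct, and the sums $\beta_j+\beta_k$ are totally ordered for the componentwise order. Let $\gamma$ be the least such sum with $c_{jk}\ne0$.

If $\gamma\ge0$, we take $s=1$ and use \eqref{lower}. So assume that $\gamma\le0$ and $\gamma\ne0$. Writing $|y|^\gamma=\prod|y_l|^{\gamma_l}$, we have
\[
u'=u_0+o(|y|^\gamma)\quad(y\to0),\qquad
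u_0=\sum_{\beta_j+\beta_k=\gamma}c_{jk}\,e_j(p)\overline{e_k(p)}\,y^{\beta_j}\bar y^{\beta_k}.
\]
The function $u_0$ is psh on $(\C^*)^n$, being a limit of rescalings of $u'$.

The coordinate sums of $\beta_1,\ldots,\beta_N$ are distinct and nonzero. So the Laplacian of $\zeta\mapsto u_0(\zeta y)$ is nonnegative and not identically zero, and its positive mean over a circle comes from a term with $j=k$. Thus $\gamma=2\beta_i$ for some $i$, and $c_0=c_{ii}|e_i(p)|^2>0$. We take $s=s_i$.

Let $q\in\Z_{\ge0}^n$ satisfy $q\cdot\gamma<0$, and average $u_0$ over the circle action $y_l\mapsto e^{\I q_l\theta}y_l$. The result has the form $|y|^\gamma P(\arg y)$, where $P$ has mean $c_0$. By (A), $\log P$ is psh, and by (B), it is constant. So this average equals $c_0|y|^\gamma$ for every such $q$.

Choose $U$ so small that $|u'-u_0|\le\frac14c_0|y|^\gamma$ on $U$, and $e_i$ and $1/e_i$ are bounded. Take $D$ as in the statement, and put $q_l=\ord_Dy_l\ge0$. Then $m(D)\ge q\cdot\gamma$ by \eqref{lower}, which settles the case $q\cdot\gamma=0$.

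Let $q\cdot\gamma<0$. On a transversal disk at a general point of $D$ above $U$, we have $y_l=b_lt^{q_l}(1+O(t))$ with $b_l\ne0$. For small $\rho$, the mean of $u'$ over $|t|=\rho$ therefore lies between $\frac12c_0|b|^\gamma\rho^{q\cdot\gamma}$ and $2c_0|b|^\gamma\rho^{q\cdot\gamma}$. Passing to a basis adapted to $D$ changes this mean only by a constant. By \eqref{limit}, we conclude that $m(D)=q\cdot\gamma=2\ord_Ds$, and that $u_D^0$ satisfies the stated bounds.
\end{proof}

\begin{proof}[Proof of theorem \ref{divisor}]
The inverse limit of all models, in the Euclidean topology, is compact and maps onto each model. Each of its points is the system of centers of a valuation with residue field $\C$. So finitely many sets $U$ as in lemma \ref{local} cover it. Let $Y$ be a model above the corresponding models. The local divisors of the functions $1/s$ on $Y$ agree on overlaps, since they have multiplicity $\ell(D)$ along $D$. They define an effective divisor $L$ which satisfies i).

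Let $\ell(D)>0$. Passing to a higher model, we may assume that $D$ is smooth. Lemma \ref{local} shows that $u_D^0\ne0$, so $\alpha_i=-\ell(D)$ for some essential $i$. For a local equation $\lambda$ of $L$, put
\[
\varphi=\log\big(u_D^0\,|\tilde\lambda|^2\big).
\]
This function does not depend on $t$. On a dense Zariski open subset $D^\circ$ of $D$, it is real-analytic, and psh by (A). By lemma \ref{local}, it is bounded near every point of $D$, so it extends to a locally bounded psh function.

These functions are the local weights of a semipositive metric on $L|_D$. Bounded weights can be restricted to curves, so $L|_D$ is nef. As $L$ is effective and nef on each of its components, $L$ is nef. Furthermore, the Monge--Amp\`ere measure of a bounded weight puts no mass on proper analytic subsets \cite{BT}. Hence, with the usual normalization,
\[
L^{n-1}\cdot D=\int_{D^\circ}(dd^c\varphi)^{n-1}.
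\]
This is positive if and only if $u_D^0=e^\varphi/|\tilde\lambda|^2$ has rank $n$.

If $u_D$ has rank $n$, then so has its average $u_D^0$. Conversely, if $u_D^0$ has rank $n$, then the essential $\tilde s_j$ generate a field of transcendence degree $n$. So $u_D$ has rank $n$ by theorem \ref{hesse}.
\end{proof}

In the proof of theorem \ref{big}, we move a valuation in a direction which its leading part does not see. This corresponds to raising the weight of an absent variable in \cite{dB}.

Let $D$ be smooth, let $E$ be a prime divisor on $D$, and let $t,y$ be regular parameters of the model at the generic point of $E$, with $D=\{t=0\}$. For $\rho\in\Q$ and small rational $\eps>0$, let $v_\eps$ be the monomial valuation with $v_\eps(t)=1+\eps\rho$ and $v_\eps(y)=\eps$. It is a positive multiple of the valuation of a prime divisor on a higher model, and we extend $m$, $\ell$ and $\kappa$ to it by homogeneity. If $\tilde f=\sigma t^\alpha$, then
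\begin{equation}\label{veps}
v_\eps(f)=\alpha+\eps(\rho\alpha+\ord_E\sigma)\qquad\text{for small $\eps$}.
\end{equation}

\begin{lemma}\label{move}
If $\rho\alpha_j+\ord_E\sigma_j=0$ for all essential $j$, then $m(v_\eps)\ge m(D)$ for small $\eps$.
\end{lemma}

\begin{proof}
Let $c_{jk}\ne0$. If $\alpha_j+\alpha_k=m(D)$, then $j$ and $k$ are essential, so $v_\eps(s_j)+v_\eps(s_k)=m(D)$. Otherwise, this sum exceeds $m(D)$ for small $\eps$. Now apply \eqref{lower}.
\end{proof}

We shall also use the following theorem of Deligne \cite[3.2.13, 3.2.14]{De}. On a smooth variety, a nonzero regular form with at most logarithmic poles on a normal crossing compactification has a nonzero cohomology class. Such a form remains logarithmic when we shrink the variety.

\begin{proof}[Proof of i) of theorem \ref{big}]
Choose $Y$ such that $L$ and $\dv\Omega$ are supported on a reduced simple normal crossing divisor $\Delta$. By \eqref{keller}, $\Omega$ is exact, so it is not logarithmic. Hence $\kappa>0$ on some component of $\Delta$. Since $\kappa\le n\ell$ by \eqref{kappa}, the maximum $\tau$ of $\kappa/\ell$ over the components of $L$ is positive, and $\dv\Omega+\Delta+\tau L\ge0$. Logarithmic forms pull back to logarithmic forms, so
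\begin{equation}\label{tau}
\kappa(D')\le\tau\,\ell(D')\quad\text{for all prime divisors $D'$ on all models above $Y$.}
\end{equation}

Let $D$ be a component of $L$ where the maximum is attained, and write $\ell=\ell(D)$ and $\kappa=\kappa(D)$. By theorem \ref{divisor}, it suffices to show that $u_D$ has rank $n$. Suppose that its rank is $r<n$.

\begin{enumerate}

\item[a)] \emph{A fibration.} By theorem \ref{hesse}, the field $K_1$ generated by $V(u_D)$ has transcendence degree $r$. Put $K_0=K_1\cap\C(D)$, and take an essential $\tilde s_i=\sigma t^{-\ell}$. For all essential $j$,
\begin{equation}\label{degzero}
\sigma_j^{\ell}\sigma^{\alpha_j}=\tilde s_j^{\,\ell}\,\tilde s_i^{\,\alpha_j}\in K_0 .
\end{equation}
So $K_0$ has a transcendence basis $x=(x_1,\ldots,x_{r-1})$, and $\pi=(x,\tilde s_i)$ is a transcendence basis of $K_1$. The leading part of $\Omega$ is $\tilde\Omega=t^{-\kappa}\phi\wedge dt/t$, where $\phi$ is a rational $(n-1)$-form on $D$. On the fibers of $\pi$ in $D\times\C^*$, it induces the nonzero form
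\[
\eta=\tilde\Omega/(dx_1\wedge\cdots\wedge dx_{r-1}\wedge d\tilde s_i).
\]

\item[b)] \emph{All periods of $\eta$ vanish on a dense Zariski open part of a general fiber.} Let $Y^\circ$ be a small affine open subset of $Y$ in which $D$ is given by $t=0$, and put
\[
W=\{(p,T,\eps)\in Y^\circ\times\C^*\times\C\mid t(p)=\eps T\}.
\]
This is a smooth family over the $\eps$-line. Its fibers $W_\eps$ are open in $X$ for $\eps\ne0$, and $W_0$ is open in $D\times\C^*$. The functions $\eps^{-\alpha_j}s_j$ and the relative form $\eps^\kappa\Omega$ are regular on $W$, and restrict to $\tilde s_j$ and $\tilde\Omega$ on $W_0$. For real $\eps$, the functions $u_\eps=\eps^{-m}u'$ thus form a smooth family which equals $u_D$ at $\eps=0$.

Take a smooth section $w_\eps$ through a point where $\chess u_D$ has rank $r$, with relative coordinates along it. Let $G^\eps$ be the map $F^{w_\eps}$ of $u_\eps$. Order its components such that $G^0_1,\ldots,G^0_r$ are algebraically independent. They lie in $V(u_D)$, so they form another transcendence basis of $K_1$. On a dense Zariski open subset of $W_0$, the maps $(G^0_1,\ldots,G^0_r)$ and $\pi$ are therefore submersions whose fibers have the same connected components. On each component, $\eta$ is a constant multiple of $\tilde\Omega/(dG^0_1\wedge\cdots\wedge dG^0_r)$.

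A compact $(n-r)$-cycle in such a component deforms to cycles in fibers of $(G^\eps_1,\ldots,G^\eps_r)$. For $\eps\ne0$, \eqref{keller} shows that on these fibers
\[
\eps^\kappa\Omega/(dG^\eps_1\wedge\cdots\wedge dG^\eps_r)
\]
is a constant multiple of the exact form $dG^\eps_{r+1}\wedge\cdots\wedge dG^\eps_n$. So its integral over the cycle is zero, and we let $\eps\to0$.

\item[c)] \emph{A better valuation.} Pass to a higher model on which $D$ is smooth, $x$ is a morphism $D\to\PP^{r-1}$, and $\dv\sigma$ and $\dv\phi$ together have simple normal crossings on $D$. A general fiber of $\pi$ is a cyclic cover $t^\ell=\text{const}\cdot\sigma$ of a general fiber of $x$, up to birational equivalence. On it, $\eta$ is a constant multiple of
\[
\sigma^{-\kappa/\ell}\,\phi/(dx_1\wedge\cdots\wedge dx_{r-1}).
\]
For a prime divisor $E$ on $D$, put
\[
\delta(E)=\ord_E\phi+1-(\kappa/\ell)\ord_E\sigma .
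\]
This number does not depend on the choice of $t$. If $\delta(E)\ge0$ for all $E$ which dominate $\PP^{r-1}$, then $\eta$ is locally a bounded function times the pull-back of a logarithmic form. So $\eta$ is logarithmic, which contradicts b) and Deligne's theorem.

Hence $\delta(E)<0$ for some $E$ such that $\ord_E$ is trivial on $K_0$. Choose parameters $t,y$ at $E$, and put $\rho=(\ord_E\sigma)/\ell$. By \eqref{degzero}, lemma \ref{move} applies, so $\ell(v_\eps)\le\ell$. On the other hand, write $\Omega=f\,\frac{dt}t\wedge\frac{dy}y\wedge d\xi_1\wedge\cdots\wedge d\xi_{n-2}$, with coordinates $\xi$ along $E$. As $v_\eps$ is monomial, \eqref{veps} gives
\[
\kappa(v_\eps)=-v_\eps(f)=\kappa-\eps\,\delta(E)>\kappa=\tau\ell\ge\tau\ell(v_\eps).
\]
This contradicts \eqref{tau}. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of ii) of theorem \ref{big}]
We have $m=m(D)\ge0$. If $m=0$, then $u_D$ depends on $t$ only through $\arg t$, so it is independent of $t$ by (B). As the $\tilde s_j$ are linearly independent, $\alpha_j=0$ for all essential $j$, and $u_D$ is a function on $D$. Let $K_0\subset\C(D)$ be the field generated by $V(u_D)$ if $m=0$, and put $K_0=\C$ if $m>0$.
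\begin{enumerate}

\item[a)] \emph{$K_0$ has transcendence degree $n-1$.} Suppose not. On a higher model, $D$ is smooth and has a morphism with fibers of positive dimension onto a projective variety with function field $K_0$. The effective divisor $L|_D$ is nef and big, so it meets the general fiber. Hence $\ord_E$ is trivial on $K_0$ for some component $E$ of $L|_D$.

Take $\rho=0$. Then $m(v_\eps)\ge0$ for small $\eps$: by lemma \ref{move} if $m=0$, and directly by \eqref{lower} if $m>0$. But i) of theorem \ref{divisor} gives $\ell(v_\eps)=\eps\ord_E(L|_D)>0$. This is a contradiction.

Since $n\ge2$, it follows that $m=0$. By theorem \ref{hesse}, $u_D$ has rank $n-1$ on $D$. It remains to prove that $\alpha_j\ge0$ for all $j$.

\item[b)] \emph{There are no poles.} Near a general point of $D$, expand
\[
u'=\sum u_{ab}(x,\bar x)\,t^a\bar t^{\,b},
\]
where $a$ and $b$ are bounded below. We have $u_{00}=u_D$, and all other nonzero terms have $a+b>0$. Suppose that some $\alpha_j$ is negative. Since $(c_{jk})$ is invertible, there are nonzero terms with $a=\min_j\alpha_j<0$. Let $\theta\in(0,1)$ be the maximum of $-a/b$ over the nonzero terms with $a<0$, and let $(a_0,b_0)$ attain it with $b_0$ minimal. Every nonzero term has $a+\theta b\ge0$, with equality only at $(0,0)$ and at multiples $c\,(a_0,b_0)$ with $c\ge1$.

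Form the complex Hessian of $u'$ with respect to $\partial_{x_1},\ldots,\partial_{x_{n-1}},t\partial_t$. The term $u_{00}$ contributes nothing to its last row and its last column. So the coefficient of $t^{a_0}\bar t^{\,b_0}$ in its determinant is
\[
a_0b_0\,u_{a_0b_0}\det\chess u_{00}\ne0 .
\]
But this determinant is $|t^{-\kappa(D)}e|^2$ for a holomorphic unit $e$, and $\kappa(D)\le0$ by \eqref{kappa}. So it contains no negative power of $t$, which contradicts $a_0<0$. \qedhere
\end{enumerate}
\end{proof}

\noindent
Theorems \ref{divisor} and \ref{big} do not use properness. Without it, however, there can be divisors $D$ outside $X$ with $L^{n-1}\cdot D>0$ along which $\Omega$ vanishes, and the estimate of $K_Y\cdot L^{n-1}$ is lost. We therefore leave the following question open. By theorem \ref{main}, all maps $F^w$ of a counterexample would be counterexamples to the Jacobian conjecture.

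\begin{problem}\label{open}
Is every psh polynomial solution of \eqref{MA} of the form \eqref{standard} for a Keller map $F$?
\end{problem}

\section{Anisotropic polynomials}\label{last}

Let $K$ be a field of characteristic zero, and write $\hess f$ for the ordinary Hessian of $f\in K[x]=K[x_1,\ldots,x_n]$. A symmetric matrix $H$ over a field is \emph{anisotropic} if $v\tp Hv\ne0$ for all nonzero vectors $v$ over that field. The following theorem answers \cite[Problem 4.4]{dB}, where the cases $n\le3$ and $K={\mathbb R}$ are proved, the latter by means of \cite{Po}.

\begin{theorem}\label{aniso}
Let $f\in K[x]$ satisfy $\det\hess f\in K^*$. If $(\hess f)|_{x=\lambda}$ is anisotropic over $K$ for some $\lambda\in K^n$, then $\deg f=2$.
\end{theorem}

\noindent
The next lemma plays the role of theorem \ref{hesse}. For convex real polynomials, it is a known cylinder theorem, see e.g.\ \cite{Liu}. The identity at the start of its proof goes back to Gordan and N\"other \cite{GN}.

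\begin{lemma}\label{cylinder}
Let $h\in K[x]$ and $H=\hess h$. Assume that $v\tp Hv=0$ implies $Hv=0$ for all $v\in K(x)^n$. Then the kernel of $H$ over $K(x)$ has a basis in $K^n$.
\end{lemma}

\begin{proof}
By generic smoothness of $\nabla h$ onto its image, $\ker H$ is spanned by the vectors $v=(\nabla R)(\nabla h)$, where $R$ is a polynomial with $R(\nabla h)=0$. The derivation $\sum v_i\,\partial/\partial x_i$ kills the components of $\nabla h$, and hence those of $v$. Its exponential gives $(\nabla h)(x+tv)=(\nabla h)(x)$. Differentiating, we get
\[
H|_{x+tv}=H\,(I+tC)^{-1}=\sum_{k\ge0}(-t)^kHC^k,\qquad C=\jac v .
\]
The left-hand side is symmetric, and polynomial in $t$. So $HC=C\tp H$, and $HC^k=0$ for large $k$.

If $HC^{2k}=0$, then $(C^ke)\tp H(C^ke)=0$ for all $e\in K(x)^n$, so $HC^k=0$ by assumption. Descending from a power of two, we obtain $HC=0$. Thus $\ker H$ is stable under all $\partial/\partial x_j$, and its basis in reduced echelon form is constant.
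\end{proof}

\begin{proof}[Proof of theorem \ref{aniso}]
We may assume that $\lambda=0$ and that $f$ has no terms of degree less than two.
\begin{enumerate}

\item[i)] \emph{The choice of weights.} Consider all $T\in\GL_n(K)$ and all weights $w_1,\ldots,w_n\ge0$ such that each term of $f(Tx)$ has weight at most $1$. By anisotropy, $x_i^2$ occurs in $f(Tx)$, so $w_i\le\frac12$ for all $i$. Only finitely many sets of terms are possible. Hence $\sum w_i$ attains a maximum, at rational weights. Replace $f$ by the corresponding $f(Tx)$, and let $h$ be its part of weight $1$.

\item[ii)] \emph{Lemma \ref{cylinder} applies to $h$.} Harder's theorem \cite[Ch.\ 6, \S3]{Sc} says that for a field $K'$ of characteristic not two, a symmetric matrix over $K'[s]$ with determinant in $K'^*$ is congruent over $K'[s]$ to a constant matrix. Apply it to $(\hess f)|_{x=s\xi}$, where $K'=K(x)((t))$ and $\xi\in K'^n$. We find that $(\hess f)|_{x=\xi}$ is congruent to $(\hess f)|_{x=0}$, which remains anisotropic over $K'$.

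Let $d$ be a common denominator of the weights, and put
\[
f_t=t^df(t^{-dw_1}x_1,\ldots,t^{-dw_n}x_n)\in h+tK[x,t].
\]
By the above, $\hess f_t$ is anisotropic over $K'$. Suppose that $v\tp(\hess h)v=0$ and $e\tp(\hess h)v\ne0$ for some $v,e\in K(x)^n$. By Hensel's lemma, $\hess f_t$ has an isotropic vector $v+ce$ with $c\in tK(x)[[t]]$. This is a contradiction.

\item[iii)] \emph{We show that $\det\hess h\ne0$.} Otherwise, lemma \ref{cylinder} gives a nonzero $v\in K^n$ such that $\sum v_i\,\partial h/\partial x_i$ is constant. The constant is zero, since $h$ has no linear terms. As $h$ is weighted homogeneous, we may assume that $v$ involves only variables of one weight. After a linear change among these variables, one of them does not occur in $h$. We can then raise its weight, which contradicts i).

\item[iv)] \emph{Conclusion.} The polynomial $\det\hess h$ is the part of weight $n-2\sum w_i$ of the constant $\det\hess f$. Since it is nonzero, $\sum w_i=n/2$. So $w_i=\frac12$ for all $i$, and $\deg f=2$. \qedhere
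\end{enumerate}
\end{proof}

\end{document}
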